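\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lhat}{\widehat{\mathcal L}}
\newcommand{\Om}{\Omega^{-\bullet}}
\newcommand{\QC}{\on{QC}}
\newcommand{\Perf}{\on{Perf}}
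\newcommand{\Spec}{\on{Spec}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\End}{\on{End}}
\newcommand{\uHom}{\underline{\on{Hom}}}
\newcommand{\uEnd}{\underline{\on{End}}}
\newcommand{\colim}{\on{colim}}
\newcommand{\module}{\text{\rm-mod}}
\newcommand{\perf}{\text{\rm-perf}}
\newcommand{\tors}{\text{\rm-tors}}
\newcommand{\ot}{\otimes}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Loop spaces and connections by purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ben-Zvi and Nadler. In characteristic zero, it identifies $S^1$-equivariant quasicoherent sheaves on the loop space of a smooth scheme, or on the formal loop space of a smooth geometric stack, with modules over differential forms with the de Rham differential adjoined. Over an affine scheme, equivariant sheaves have a generator whose endomorphism algebra is pure: degree equals weight. Such an algebra is determined by its cohomology ring, so the theorem comes down to the Leibniz rule. The extension to stacks rests on one Cartesian square and needs no exponential map. We include the passage to $\D$-modules.
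\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rotation of loops is a geometric form of the de Rham differential. Ben-Zvi and Nadler \cite{BZN} carried this principle from functions to sheaves: circle-equivariant sheaves on the derived loop space of $X$ are modules over the de Rham algebra of $X$, and so are Koszul dual to filtered $\D_X$-modules.

The difficulty is that a circle action involves an infinite tower of homotopies, while the de Rham differential is subject to only two equations. The proofs known to us deal with this by comparing two coherent actions on a commutative algebra. We observe that the comparison can be skipped. The theorem depends on a single associative algebra, and the weights of that algebra leave no room for homotopies.

The rest of the Introduction states the results and compares the argument with earlier ones. Section~\ref{prelim} collects the general facts we use, and Section~\ref{aff} constructs a generator for equivariant sheaves. Section~\ref{schemes} proves the theorem for schemes. Section~\ref{koszul} translates it into the language of $\D$-modules, and Section~\ref{stacks} extends it to stacks. No result of \cite{BZN} is assumed.

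\subsection{Sheaves on loop spaces}
Fix a commutative $\Q$-algebra $k$. As in \cite{BZN}, schemes are quasi-compact with affine diagonal. The loop space $\cL X=\Map(S^1,X)$ of a scheme agrees with $\Map(B\Ga,X)$, as we will recall, so rotation extends to an action of $B\Ga\rtimes\Gm$.

For $U=\Spec A$ smooth over $k$, put $\Om_U=\Sym_A(\Omega^1_U[1])$ and
$$
\cA_U=\Om_U[\delta]=\Om_U\oplus\Om_U\,\delta,\qquad \delta^2=0,\qquad[\delta,\omega]=d\omega .
$$
This is a dg algebra with zero differential, in which $\delta$ and the one-forms have cohomological degree $-1$ and weight $-1$. It is written $\Om_U[d]$ in \cite{BZN}. For a smooth scheme $X$, the $\infty$-category $\cA_X\module$ of quasicoherent dg modules is the limit of the categories $\cA_U\module$ over affine opens $U\subset X$, under extension of scalars. A subscript $\Z$ indicates modules with a weight grading.

\begin{thm}[{\cite[Theorem 1.5]{BZN}}]\label{main}
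Let $X$ be a smooth scheme over $k$. Then canonically
$$
\QC(\cL X)^{S^1}\simeq\QC(\cL X)^{B\Ga}\simeq\cA_X\module,
\qquad
\QC(\cL X)^{B\Ga\rtimes\Gm}\simeq\cA_X\module_\Z .
$$
\end{thm}

Here is the proof in outline. For $U$ affine, the regular representation of the circle pulls back to a generator $P$ of the equivariant sheaves on $\cL U$. By the Leibniz rule, the ring $\cA_U$ acts on the cohomology of every equivariant sheaf, and the cohomology of $P$ is free of rank one. Hence $\cA_U$ is the cohomology ring of $\End(P)^{op}$. In this ring degree equals weight. It follows that $\End(P)^{op}$ is formal, and functorially so, which allows us to glue.

\begin{remark}
The algebra $\End(P)^{op}$ and the idea of using weights both come from \cite[Section 4.2]{BZN}. There a circle action on $\Om_U$ is built cell by cell over $\mathbf{CP}^\infty$, and weights kill the obstructions to matching it with rotation. We apply weights to $\End(P)^{op}$ itself, and neither step is needed.

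The other known route is due to To\"en and Vezzosi \cite{TV}, and was refined in \cite{MRT,Ra}. The shortest account we know is \cite[Section 2]{Ba}. One proves by bar--cobar duality that chains on $S^1$ are formal as a cocommutative bialgebra, deduces a symmetric monoidal equivalence between $\QC(BS^1)$ and mixed complexes, and lifts the Hochschild--Kostant--Rosenberg (HKR) isomorphism to equivariant $E_\infty$-algebras. Passing to modules then gives the ungraded theorem. We omit these three steps, and use HKR only on cohomology groups, where we reprove it. That route does give more, namely tensor structures and singular schemes, neither of which is part of Theorem~\ref{main}.
\end{remark}

\subsection{Relation to $\D$-modules}
Let $\cR_X=\bigoplus_{i\ge0}u^i\D_X^{\le i}$ be the Rees algebra of differential operators, with $u$ of degree $2$ and weight $1$. Call an $\cR_X$-module {\em torsion} if on each affine open $U$ it lies in the localizing subcategory generated by the weight twists of the augmentation module $\cO_U$. Torsion modules are canonically equivalent to derived complete modules \cite{DG}, and the first equivalence below is phrased in terms of complete modules in \cite{BZN}.

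Let $\Perf_X(\cL X)$ consist of the sheaves that are perfect over $\cO_X$. Equivariant sheaves carry an action of $H^*(BS^1,k)=k[u]$. The subscript $per$ means that we invert $u$ and complete under idempotents.

\begin{corollary}[{\cite[Section 1.6]{BZN}}]\label{dmod}
For a smooth scheme $X$ over $k$, canonically
\begin{gather*}
\QC(\cL X)^{B\Ga\rtimes\Gm}\simeq\cR_X\tors_\Z,\qquad
\Perf_X(\cL X)^{B\Ga\rtimes\Gm}\simeq\cR_X\perf_\Z,\\
\Perf_X(\cL X)^{B\Ga\rtimes\Gm}_{per}\simeq\D_X\perf .
\end{gather*}
The first equivalence also holds without $\Gm$ and weights. If $k$ is regular, for example a field, so do the other two, with $\D_X[u,u^{-1}]$ in place of $\D_X$.
\end{corollary}

Regularity is not imposed in \cite{BZN}. Remark~\ref{caveats} shows that some such hypothesis is needed, and explains why $u$ must be inverted in the small category.

\subsection{Loops in stacks}
Let $X$ be a smooth geometric stack, that is, a smooth Artin stack over $k$ with affine diagonal. Its formal loop space $\Lhat X$ is the completion of $\cL X$ along the constant loops. A {\em chart} is a smooth map $U\to X$ from an affine scheme, and a morphism of charts is a smooth map over $X$. Categories of modules on $X$, such as $\cA_X\module$, are defined as limits over charts.

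\begin{thm}[{\cite[Section 1.8 and Theorem 6.13]{BZN}}]\label{mainstack}
For a smooth geometric stack $X$, rotation on $\Lhat X$ extends to an action of $B\Ga\rtimes\Gm$, and canonically
$$
\QC(\Lhat X)^{S^1}\simeq\QC(\Lhat X)^{B\Ga}\simeq\cA_X\module,
\qquad
\QC(\Lhat X)^{B\Ga\rtimes\Gm}\simeq\cA_X\module_\Z .
$$
Corollary~\ref{dmod} holds for $\Lhat X$, with finiteness imposed and $u$ inverted chart by chart.
\end{thm}

The proof in \cite{BZN} establishes smooth descent for differential forms, uses it to construct an exponential map from the formal odd tangent bundle to $\Lhat X$, and shows that this map is an equivalence. See \cite[Appendix A]{EKS} and \cite[Appendix B]{Mu} for later treatments, and \cite{Pr,Ch} for ind-coherent sheaves. We show directly that the loop spaces of charts cover $\Lhat X$ in a topology for which $\QC$ is a sheaf. The variants in \cite{BZN} for $\Omega S^2$-equivariance and for sheaves on unipotent loops are not discussed here.

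\section{Preliminaries}\label{prelim}

\subsection{Prestacks and loops}
A derived ring is a connective commutative dg $k$-algebra, an {\em affine} is the spectrum of one, and a prestack is a functor from derived rings to spaces. All operations are derived unless we say otherwise. The functor $\QC$ takes colimits of prestacks to limits and is insensitive to \'etale sheafification. We therefore form quotients in prestacks. Thus $\QC(Y)^K=\QC(Y/K)$, and every map from an affine to $Y/K$ lifts to $Y$. We often denote a sheaf and its pullbacks by the same letter. Objects of $\QC(B\Gm)$ are complexes graded by weight, and a {\em twist} is a shift of weight.

Since $\cL X=X\times_{X\times X}X$, for any map $U\to X$ we have $U\times_X\cL X=U\times_{U\times U}(U\times_XU)$. Comparison with $\cL U=U\times_{U\times U}U$ gives a Cartesian square
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
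\cL U\ar[r]\ar[d]&U\times_X\cL X\ar[d]\\
U\ar[r]^-{\Delta}&U\times_XU .
}
\end{gathered}
\end{equation}

\subsection{Generators}\label{morita}
We use Morita theory in the following form \cite[Section 4.8.5]{HA}. Let $\cV$ be the $\infty$-category of complexes, or of graded complexes. Let $\cC$ be a presentable stable $\cV$-linear $\infty$-category, and let $P\in\cC$ be such that $\uHom(P,-):\cC\to\cV$ is conservative and preserves colimits. Then this functor identifies $\cC$ with modules in $\cV$ over $\uEnd(P)^{op}$. The algebra and the identification are functorial in $(\cV,\cC,P)$: a linear functor preserving colimits and the chosen object becomes extension of scalars.

\subsection{Pure algebras}
Call a graded complex {\em pure} if its weight $w$ part has cohomology only in degree $w$, for every $w$. That purity implies formality is an old idea going back to Deligne. See \cite{Sch} for dg algebras, and \cite{Ra} for the $t$-structure behind the following version.

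\begin{lemma}\label{pure}
Cohomology is a fully faithful functor from the $\infty$-category of pure associative algebras to the ordinary category of graded $k$-algebras. Hence any diagram of pure algebras is canonically equivalent to its cohomology with zero differential. The same holds for pairs consisting of a pure algebra and a pure module.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_r,N$ be pure, with $r\ge0$. The weight $w$ part of $M_1\ot\cdots\ot M_r$ lies in degrees $\le w$, and its cohomology in degree $w$ is the weight $w$ part of the underived tensor product of the $H^*(M_i)$. The weight $w$ part of $N$ lies in degree $w$. So the space $\Map(M_1\ot\cdots\ot M_r,N)$ is discrete, and is the set of weight-preserving multilinear maps on cohomology. In other words, $H^*$ is a fully faithful map of $\infty$-operads on pure complexes. It is therefore fully faithful on algebras and modules.
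\end{proof}

\section{Affinization}\label{aff}

Put $G=B\Ga$ and $H=G\rtimes\Gm$. The inclusion $\Z\to\Ga$ induces a homomorphism $\alpha:S^1\to G$. In this section we recall why $G$ can stand in for the circle, and construct the generator.

\subsection{The difference operator}
The following is a well known form of the statement that $G$ is the affinization of $S^1$ \cite{To}.

\begin{lemma}\label{difference}
For any affine $T$, the pullback $\QC(G\times T)\to\QC(S^1\times T)$ is fully faithful.
\end{lemma}

\begin{proof}
This functor is the limit, over affines $T'\to G\times T$, of the pullbacks along $p:T'\times_GS^1\to T'$. The map $T'\to G$ factors through the base point, so $p$ is the projection $T'\times(\Ga/\Z)\to T'$. For $M,N\in\QC(T')$ we get
$$
\Hom(p^*M,p^*N)=\Hom(M,N\ot_\Q\Q[x]^{h\Z}).
$$
Now $\Q[x]^{h\Z}$ is the fiber of the operator $f(x)\mapsto f(x+1)-f(x)$ on $\Q[x]$, which is onto with kernel $\Q$.
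\end{proof}

In particular $\cO(G)\simeq\cO(S^1)=k\oplus k\eta$. The class $\eta$ of degree $1$ is the identity cocycle of $\Ga$, and we normalize weights so that it has weight $1$. Since $S^1$ is a finite complex, we obtain for $M\in\QC(T)$
\begin{equation}\label{kunneth}
\cO(G)\ot\Gamma(T,M)\risom\Gamma(G\times T,M)\risom\Gamma(S^1\times T,M).
\end{equation}

A map from a prestack $Z$ to $U=\Spec A$ is an algebra map $A\to\cO(Z)$. So \eqref{kunneth} gives $\Map(G,U)\simeq\cL U$. The action of $H$ on $G=H/\Gm$ thus extends rotation on $\cL U$, naturally in $U$, and the projection $\cL U\to U$ is $\Gm$-invariant.

\subsection{The regular representation}
Let $(K,K_0)$ be any of the pairs $(S^1,1)$, $(G,1)$, $(H,\Gm)$.

\begin{prop}\label{generator}
There are a perfect complex $P$ on $BH$ and a section $v$ of $P$ over $B\Gm$ with the following property. For any prestack $Y$ with an $H$-action and any $M\in\QC(Y/K)$, evaluation at $v$ is an equivalence
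$$
\Hom_{Y/K}(P,M)\risom\Gamma(Y/K_0,M).
$$
\end{prop}

\begin{proof}
For an affine $T\to BH$, put $Q(T)=\cO(T\times_{BH}B\Gm)$. The fiber product is isomorphic to $G\times T$. By \eqref{kunneth}, the modules $Q(T)$ are perfect and compatible with base change, so they form a perfect complex $Q$ on $BH$. Let $P$ be its dual.

For an affine $T\to Y/K$, the map $T\times_{Y/K}Y/K_0\to T\times_{BH}B\Gm$ is the product of $T$ with $K/K_0\to G$, which is either $\alpha$ or an equivalence. By \eqref{kunneth} again, pullback and multiplication give
$$
Q(T)\ot_{\cO(T)}\Gamma(T,M)\risom\Gamma(T\times_{Y/K}Y/K_0,M).
$$
The limit over $T$ is an equivalence $\Hom_{Y/K}(P,M)\simeq\Gamma(Y/K_0,M)$, natural in $Y$, $K$ and $M$. By the Yoneda lemma it is evaluation at the section $v$ which corresponds to $\on{id}_P$ when $Y=pt$ and $K=H$.
\end{proof}

For $Y=pt$ and $K=S^1$, the proposition says that $P$ restricts on $BS^1$ to the free representation on $v$. This is the regular representation on the chains $C_*(S^1)$.

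\section{Loops in smooth schemes}\label{schemes}

We now prove Theorem~\ref{main}. All of the calculations take place in cohomology groups.

\subsection{Rotation and the de Rham differential}
Let $Y$ be an affine with an $H$-action, and let $M\in\QC(Y/S^1)$. Write $h(M)=H^*\Gamma(Y,M)$. Pullback along the action map $a:S^1\times Y\to Y$ defines an operator $\delta$ of degree $-1$ on $h(M)$, natural in $Y$ and $M$, by the formula
$$
a^*m=1\ot m+\eta\ot\delta m .
$$
Up to sign, $\delta$ is the action of the fundamental class of the circle. For instance, the cohomology of $C_*(S^1)$ has basis $v,\delta v$.

\begin{lemma}\label{leibniz}
We have $\delta^2=0$, and $\delta(fm)=(\delta f)m+(-1)^{|f|}f\,\delta m$ for $f\in h(\cO)$ and $m\in h(M)$. If $M$ is $H$-equivariant, then $\delta$ has weight $-1$.
\end{lemma}

\begin{proof}
Pull $m$ back to $S^1\times S^1\times Y$ in the two ways equated by associativity. The coefficient of $\eta\ot\eta$ is $\pm\delta^2m$ in one and zero in the other. The Leibniz rule is the coefficient of $\eta$ in $a^*(fm)=a^*f\cdot a^*m$. If $M$ is $H$-equivariant, then by \eqref{kunneth} we may compute $a^*$ using the $\Gm$-equivariant map $G\times Y\to Y$, and $\eta$ has weight $1$.
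\end{proof}

Now take $Y=\cL U$ with $U=\Spec A$ smooth, so that $Y=\Spec(A\ot_{A\ot A}A)$. The ring $h(\cO)$ is graded commutative, equals $A$ in degree zero, and carries the square-zero derivation $\delta$. Hence there is a unique homomorphism $\Om_U\to h(\cO)$ which is the identity on $A$ and takes $d$ to $\delta$. It is natural in $U$.

\begin{lemma}[\cite{HKR}]\label{hkr}
The map $\Om_U\to h(\cO)$ is an isomorphism.
\end{lemma}

\begin{proof}
The algebra $\cO(\cL U)$ is the colimit of the constant diagram of commutative algebras with value $A$ indexed by $S^1$. If $A=\Sym V$ with $V=k^n$, it is therefore $\Sym(C_*(S^1)\ot V)$. Its cohomology is then $\Sym(V\oplus\delta V)=\Om_U$.

If $U\to U'$ is an \'etale map of affine schemes, its diagonal is an open immersion, and by \eqref{square} so is $\cL U\to U\times_{U'}\cL U'$. Both sides have underlying scheme $U$, so this is an equivalence. Thus $h(\cO)$, like $\Om_U$, commutes with \'etale base change. Finally, $U$ is Zariski locally \'etale over an affine space.
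\end{proof}

\subsection{Equivariant sheaves}
The two lemmas say that the ring $\cA_U$ acts on $h(M)$, naturally in $M\in\QC(\cL U)^{S^1}$.

\begin{thm}\label{affine}
For $U=\Spec A$ smooth, the functor $M\mapsto\Gamma(\cL U,M)$ lifts to equivalences
$$
\QC(\cL U)^{S^1}\simeq\QC(\cL U)^G\simeq\cA_U\module,\qquad\QC(\cL U)^H\simeq\cA_U\module_\Z ,
$$
functorially in $U$. They preserve the underlying $A$-module, and induce the above action on $h(M)$.
\end{thm}

\begin{proof}
Put $Y=\cL U$. By Proposition~\ref{generator}, in each of the three categories $\uHom(P,M)=\Gamma(Y,M)$, with its weight grading when $K=H$. As $Y$ is affine, this functor is conservative and preserves colimits. By Section~\ref{morita}, we get $\QC(Y)^H\simeq\cE_U\module_\Z$, where $\cE_U=\uEnd_{Y/H}(P)^{op}$. For $K=G$ or $S^1$, the map from the underlying algebra of $\cE_U$ to $\End_{Y/K}(P)^{op}$ is an equivalence, since evaluation at $v$ identifies both with $\Gamma(Y,P)$. So $\QC(Y)^K\simeq\cE_U\module$. All this is functorial in $U$, because $P$ is pulled back from $BH$.

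Next we compute the ring $H^*(\cE_U)$. We have $\Gamma(Y,P)=\cO(Y)\ot C_*(S^1)$, whence
$$
h(P)=\Om_U\,v\oplus\Om_U\,\delta v=\cA_U\,v
$$
is free of rank one over $\cA_U$. Endomorphisms of $P$ act $\cA_U$-linearly on $h(P)$, with the usual signs. This gives a ring homomorphism
$$
H^*(\cE_U)\longrightarrow\End_{\cA_U}(\cA_U\,v)^{op}=\cA_U ,
$$
natural in $U$. It is bijective, because evaluation at $v$ identifies both sides with $h(P)$. It preserves weights, because $A$ and $\delta$ generate $\cA_U$ and act on $h(P)$ with weights $0$ and $-1$.

Thus $\cE_U$ is pure. By Lemma~\ref{pure}, the diagrams of graded algebras $U\mapsto\cE_U$ and $U\mapsto\cA_U$ are canonically equivalent, and the equivalences follow. The action of $A$ on $\Gamma(Y,-)$ is given by a graded algebra map $A\to\cE_U$, which by the same lemma is the inclusion $A\subset\cA_U$. The two actions of $\cA_U$ on $h(M)$ agree on the universal class $v$, hence on every class.
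\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C$ be $S^1$ or $G$. Every point of $C$ is equivalent to the base point, so a map $C\times T\to X$ lands in an open $U\subset X$ exactly when its restriction to $T$ does. Hence both stacks $\Map(C,X)$ are glued from the open pieces $\Map(C,U)=\cL U$, for $U\subset X$ affine. They therefore agree, and $\QC(\cL X)^K=\lim_U\QC(\cL U)^K$ by Zariski descent. Now apply Theorem~\ref{affine}.
\end{proof}

\section{Koszul dual description}\label{koszul}

The duality in this section is that of Kapranov \cite{Ka} and Beilinson--Drinfeld \cite{BD}; see also \cite[Section 5]{BZN} and \cite{Ch}. We include the argument for completeness. Here $\ot$ and $\Hom$ of dg modules are underived, and $\RHom$ is derived.

\subsection{The Koszul complex}
Let $U=\Spec A$ be smooth of relative dimension $n$, and drop the subscripts $U$. Both $\cA$ and $\cR$ are augmented over their weight zero part $A$. In local \'etale coordinates $x_1,\dots,x_n$, put
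$$
e_0=\delta,\quad e_i=-dx_i,\qquad\xi_0=u,\quad\xi_i=u\partial_i .
$$
The $e_i$ generate an exterior algebra $\Lambda$, the $\xi_i$ generate a polynomial algebra $k[\xi]$, and multiplication gives $\cA=A\ot\Lambda=\Lambda\ot A$ and $\cR=A\ot k[\xi]=k[\xi]\ot A$.

The element $c=\sum_{i\geq 0}e_i\ot\xi_i$ of $\cA\ot_A\cR$ is independent of coordinates. It commutes with $f\in A$, since $cf-fc=df\ot u-\sum dx_i\ot u\,\partial_i(f)=0$. Define
$$
\cK=\cA\ot_A\cR,\qquad\text{with differential }\ b\ot r\mapsto(-1)^{|b|}\,b\,c\,r .
$$
Locally this is the usual Koszul complex $\Lambda\ot k[\xi]\ot A$. So $\cK$ is a dg bimodule, and the inclusion $\iota:L\to\cK$ of the line bundle $L=\Omega^n\delta\ot1$ is a quasi-isomorphism of $\cA$-modules. Moreover $\cK$ is a finite extension of finitely generated projective $\cR$-modules. Its $\cR$-dual is again a Koszul complex and resolves $A$, so $A$ is a perfect $\cR$-module.

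\begin{prop}\label{duality}
The functor $\kappa(N)=\cK\ot_\cR N$ commutes with smooth pullback. It identifies torsion $\cR$-modules with all $\cA$-modules, with or without weights. It identifies perfect $\cR$-modules with $\cA$-modules that are perfect over $A$, with weights in general and without weights if $k$ is regular.
\end{prop}

\begin{proof}
For $\Spec A'\to\Spec A$ smooth, $\cA'\cong\Om_{A'/A}\ot_A\cA$ is flat as a right dg $\cA$-module. Both $\cA'\ot_\cA\kappa(N)$ and $\kappa(A'\ot_AN)$ equal $\cA'\ot_AN$, and their differentials agree by the chain rule. These identifications of complexes are compatible with composition.

Multiplication followed by projection onto $L$ is a perfect pairing on $\cA$, as it is on $\Lambda$. So for an $A$-module $V$, the module $\cA\ot_AV\cong\Hom_A(\cA,L\ot_AV)$ is coinduced, and
$$
\RHom_\cA(L,\cA\ot_AV)=\Hom_\cA(L,\cA\ot_AV)=V .
$$
The filtration of $\cK$ by weight in $\cR$ is finite in each degree and has quotients of this form. Hence $\RHom_\cA(L,\cK)=\Hom_\cA(L,\cK)$ is the free right $\cR$-module on $\iota$. It follows that $\cR\to\RHom_\cA(\cK,\cK)$ is a quasi-isomorphism. Thus $\kappa$ is fully faithful on perfect modules. Its image is the thick subcategory generated by the twists of $L$, or equivalently of $A$.

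This image consists of modules perfect over $A$, and contains those on which $\cA$ acts through $A$. Any graded $\cA$-module perfect over $A$ is a finite extension of such, by its weight filtration. If $k$ is regular, then so is $A$, and in the ungraded case we may filter by cohomological truncations instead.

Finally, $\kappa$ preserves colimits and $\kappa(A)=\cA$. So $\kappa$ takes compact generators of the torsion modules to compact generators of all $\cA$-modules, and is fully faithful on them.
\end{proof}

\subsection{Periodic localization}
Inverting $u$ in a small stable category means dividing by the objects on which $u$ is nilpotent. These form the thick subcategory generated by the cones of $u$ on a set of generators.

\begin{proof}[Proof of Corollary~\ref{dmod}]
The first two equivalences follow from Theorem~\ref{affine} and Proposition~\ref{duality} by gluing. For the third, suppose first that $X=U$ is affine.

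By Theorem~\ref{affine} for a point, the generator $u\in H^2(BS^1,k)$ is, up to a unit, the class of the extension $k\delta\to k[\delta]\to k$, whose middle term is $P$. So up to shift and twist, the cone of $u$ on a sheaf $M$ is $M\ot P$. When $M$ corresponds to the generator $A$, this cone is pure with cohomology $A[\delta]=\cA/(\Omega^1)$. By Lemma~\ref{pure}, it is the module $A[\delta]$. On the other side, $\kappa(\cR/u)$ is locally the Koszul complex of $\xi_1,\dots,\xi_n$ tensored with $k[\delta]$. It is thus quasi-isomorphic to its submodule $\Omega^n\oplus\Omega^n\delta\cong A[\delta]\ot_A\Omega^n$. Hence $\kappa$ matches the $u$-nilpotent objects, and the localization consists of the perfect modules over $\cR[u^{-1}]=\D_U[u,u^{-1}]$. In the graded case, taking weight zero identifies these with $\D_U\perf$.

For general $X$, morphisms are computed by a finite limit over an affine cover, which commutes with inverting $u$. So the localization embeds fully faithfully in $\D_X\perf$. Its image contains $\D_X\ot F$ for every perfect complex $F$ on $X$. These objects compactly generate $\D_X\module$, because perfect complexes generate $\QC(X)$ \cite[Theorem 3.1.1]{BV}. Perfect $\D_X$-modules are compact, so the image is all of $\D_X\perf$. The same reasoning applies to $\D_X[u,u^{-1}]$.
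\end{proof}

\begin{remark}\label{caveats}
(1) The class $u$ acts on $P$ by zero, since $\cA$ vanishes in degree $2$. So inverting $u$ in the large category $\QC(\cL X)^H$ gives zero. The periodic assertions of \cite[Theorems 4.11 and 6.13]{BZN} must be read with the small category, or its ind-completion, in place of $\QC$. This is well known \cite{Pr,Ch,ES}.

(2) Without weights, the equivalence for perfect modules can fail over a singular base. Let $k=\Q[x]/(x^2)$ and $X=\Spec k$. Let $M$ be the complex $k\xrightarrow{x}k$, with $\delta$ acting by $x$ in the reverse direction. Then $\RHom_{k[\delta]}(k,M)$ is the complex $k\xrightarrow{x}k\xrightarrow{x}\cdots$, which is quasi-isomorphic to $\Q$. If $M$ came from a perfect $k[u]$-module, this complex would be perfect over $k[u]$ and killed by inverting $u$, hence perfect over $k$. But $\Q$ is not perfect over $k$.
\end{remark}

\section{Loops in geometric stacks}\label{stacks}

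Let $X$ be a smooth geometric stack. Two things remain to be done: to make $H$ act on $\Lhat X$, and to recover sheaves on $\Lhat X$ from charts.

\subsection{Formal loops and unipotent loops}
Write $\cL^uX=\Map(G,X)$, and let $C$ be $S^1$ or $G$. Over an ordinary ring $S_0$, a point of $\Map(C,X)$ is a point $x\in X(S_0)$ together with a homomorphism from $\Z$ or $\Ga$ to the automorphism group scheme of $x$. The constant maps are those whose homomorphism is trivial. In both cases they form a full subgroupoid equivalent to $X(S_0)$.

\begin{defn}
For a derived ring $S$, an $S$-point of $\Map(C,X)$ is {\em formal} if it becomes constant over $H^0(S)/I$ for some nilpotent ideal $I$. The formal points make up subfunctors $\Lhat X\subset\cL X$ and $\Lhat^uX\subset\cL^uX$.
\end{defn}

Since $H$ fixes the constant maps, it acts on $\Lhat^uX$. The next proposition transports this action to $\Lhat X$. It reflects the fact that $\cL^uX\to\cL X$ is formally \'etale, for which see also \cite{NS}.

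We use the standard deformation theory of an Artin stack \cite[Chapter 1, Section 7]{GR}. For a derived ring $S$ and a connective $S$-module $N$:
\begin{enumerate}
\item[(a)] $X(S)=\lim_nX(\tau^{\ge-n}S)$;
\item[(b)] $X$ preserves the fiber product $S\times_{S\oplus N[1]}S$ defining a square-zero extension;
\item[(c)] the fiber of $X(S\oplus N)\to X(S)$ at $x$ is naturally $\Map(x^*\mathbb L_X,N)$, where $\mathbb L_X$ is the cotangent complex.
\end{enumerate}

\begin{prop}\label{unipotent}
Restriction along $\alpha$ is an equivalence $\Lhat^uX\simeq\Lhat X$.
\end{prop}

\begin{proof}
Since $C$ is a colimit of flat affine schemes, $\Map(C,X)$ inherits (a) and (b). It also inherits (c), the fiber at $\gamma$ being the space of maps $\gamma^*\mathbb L_X\to N$ in $\QC(C\times\Spec S)$.

Call $S'\to S$ {\em good} if $\cL^uX(S')=\cL^uX(S)\times_{\cL X(S)}\cL X(S')$. By (c) and Lemma~\ref{difference}, the projection $S\oplus N\to S$ is good. By cancellation of Cartesian squares, its sections are good. By (b), every square-zero extension is then good. The steps of the Postnikov tower are square-zero extensions, so by (a) the map $S\to S_0=H^0(S)/I$ is good for every nilpotent $I$. Restrict to the constant maps $X(S_0)$ on both sides, and take the union over $I$.
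\end{proof}

\subsection{Descent for formal loops}
A formal loop need not lift to a chart, even \'etale locally. For $X=B\Gm$, it is a unit congruent to $1$ modulo nilpotents, and it lifts to the chart $pt$ only when it equals $1$. We therefore allow more covers.

Call a map of derived rings $S\to S'$ a {\em perfect cover} if $S'$ is a perfect $S$-module and $S'\ot_S-$ is conservative. This functor then preserves all limits, so modules descend along $S\to S'$ by the Barr--Beck theorem \cite[Corollary 4.7.5.3]{HA}. Descent of this kind is familiar from \cite{Ma,HLP}. Perfect covers are stable under base change, and descent for a class of covers stable under base change implies descent for the topology it generates \cite[Appendix C]{Ho}. So $\QC$ is a sheaf for the topology $\tau$ on affines generated by \'etale covers and perfect covers.

\begin{lemma}\label{lift}
Every formal loop $\gamma:T=\Spec S\to\Lhat X$ lifts $\tau$-locally to $\cL U$ for some chart $U$.
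\end{lemma}

\begin{proof}
\'Etale locally the base point of $\gamma$ lifts to a chart $U$, which gives maps $T\to U\times_X\cL X\to U\times_XU$. By \eqref{square}, the loop lifts to $\cL U$ over
$$
\Spec S'=T\times_{U\times_XU}U .
$$
The diagonal $U\to U\times_XU$ is a section of a smooth affine map, hence a regular closed immersion. So after shrinking $T$, the $S$-module $S'$ is the Koszul complex on finitely many elements $f_i\in H^0(S)$, and in particular is perfect. The $f_i$ are nilpotent because $\gamma$ is formal. Taking the cone of $f_i$ therefore kills no nonzero module, and $S\to S'$ is a perfect cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainstack}]
Let $W=\colim_U\cL U$ be the colimit over charts, formed in prestacks. Loops in an affine scheme are formal, so by Proposition~\ref{unipotent} there is an $H$-equivariant map $W\to\Lhat X$.

Its fiber over $\gamma:T\to\Lhat X$ is the classifying space of the $\infty$-category of pairs $j=(U,\text{ a lift of $\gamma$ to }\cL U)$. Since $\cL(U\times_XU_0)=\cL U\times_{\cL X}\cL U_0$, two pairs $j,j_0$ determine a pair $j\times j_0$ with chart $U\times_XU_0$. If some $j_0$ exists, the natural maps $j\leftarrow j\times j_0\to j_0$ contract the classifying space. Thus $W\times_{\Lhat X}T$ is the sieve of those $T'\to T$ over which $\gamma$ lifts to a chart. By Lemma~\ref{lift} it is a $\tau$-covering sieve, so $\QC(T)\simeq\QC(W\times_{\Lhat X}T)$.

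Every map from an affine to $\Lhat X/K$ lifts to $\Lhat X$, so the base changes of $W/K\to\Lhat X/K$ to affines are these same sieves. Taking the limit over such affines, we find
$$
\QC(\Lhat X)^K\simeq\QC(W/K)=\lim_U\QC(\cL U)^K
$$
for $K=S^1$, $G$ and $H$. Now apply Theorem~\ref{affine} to each chart. The equivalences of Section~\ref{koszul} commute with smooth pullback, so they pass to the limit as well.
\end{proof}

\end{document}
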